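\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bT}{\mathbf T}
\newcommand{\tR}{\tilde R}
\newcommand{\tx}{\tilde x}
\newcommand{\tv}{\tilde v}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\gb}{g^{\mathrm b}}
\newcommand{\gc}{g^{\mathrm c}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness and stability of multi-speed solitary waves]
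{Multi-speed solitary waves\\ of nonlinear Schr\"odinger systems:\\
uniqueness, optimal rate and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the one-dimensional cubic Schr\"odinger system whose two
components converge to solitary waves with different speeds. We construct such a
solution and find its exact rate of convergence. If the coupling constant is less than
the larger of the two self-interaction constants, we prove that it is unique in the
energy space, with no assumption on the rate. For arbitrary coupling, it is unique among
solutions with a square integrable error. We also prove orbital stability under an
explicit condition, which holds for every repulsive coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the cubic system
\begin{equation}\label{nls}\tag{NLS}
\left\{\begin{aligned}
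i\partial_tu_1+\partial_{xx}u_1+(\mu_1|u_1|^2+\beta|u_2|^2)u_1&=0,\\
i\partial_tu_2+\partial_{xx}u_2+(\mu_2|u_2|^2+\beta|u_1|^2)u_2&=0,
\end{aligned}\right.
\end{equation}
with $(t,x)\in\R\times\R$, $\mu_1,\mu_2>0$ and $\beta\in\R\setminus\{0\}$. It describes
two polarizations of light in a fiber. It is integrable in Manakov's case
$\mu_1=\mu_2=\beta$, but not in general. The Cauchy problem is globally well-posed in
$H^1\times H^1$ (see \cite{Ca}), and by a solution we always mean a global solution
$u=(u_1,u_2)$ in this space.

A multi-speed solitary wave is a solution each component of which converges to a scalar
solitary wave as $t\to+\infty$. Ianni and Le Coz \cite{IL} constructed such solutions
for large relative speeds. Delebecque, Le Coz and Weish\"aupl \cite{DLW} obtained them
for any two distinct speeds, with an exponential bound on the error, and conjectured
from numerical evidence that they are stable. Martel and Nguyen \cite{MN} later
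constructed pairs of waves at logarithmic distance.

Uniqueness is a harder question. Without any assumption on the rate of convergence, it
is known for the generalized KdV equation \cite{Ma05}, and there is a corresponding
classification for a Klein--Gordon equation \cite{ChJe}. For non-integrable
Schr\"odinger equations, all the results we know assume a rate. For the scalar equation,
uniqueness holds in an exponential class at large speeds \cite{LLT}. C\^ote and
Friederich \cite{CoFr} proved it in the class $\mathcal O(t^{-N})$ with $N$ large, and
described the unconditional statement as out of reach. In the $L^2$-critical case, Cao,
Su and Zhang \cite{CSZ} reached $\mathcal O(t^{-2-})$ in $H^1$ and
$\mathcal O(t^{-1/2-})$ in the pseudo-conformal space. A recent discussion can be found
in \cite{MM26}.

As for stability in $H^1$, the result of Martel, Merle and Tsai \cite{MMT} for scalar
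equations requires the nonlinearity to be flat at the origin, and this excludes cubic
terms. The integrable system can be treated by inverse scattering (see e.g.\ \cite{HLS}).

Our aim is to obtain unconditional uniqueness and stability for \eqref{nls} in explicit
ranges of parameters, with no largeness assumption on the speeds.

\subsection{The uniqueness result}

For $j=1,2$, fix $\om_j>0$ and $v_j,x_j,\gamma_j\in\R$, and set
\[
q_j(x)=\sqrt{2\om_j/\mu_j}\,\sech(\sqrt{\om_j}x),\quad
R_j=e^{i(\om_jt-\frac14v_j^2t+\frac12v_jx+\gamma_j)}q_j(x-v_jt-x_j).
\]
We write $R=(R_1,R_2)$, $v_*=|v_1-v_2|$ and
\[
\kappa=v_*\min\{\sqrt{\om_1},\sqrt{\om_2}\}.
\]
The distance to the orbits of the two waves is
\[
d(u)=\sum_{j=1,2}\ \inf_{\gamma,y\in\R}
\norm{u_j-e^{i(\gamma+\frac12v_jx)}q_j(\cdot-y)}_{H^1}.
\]

\begin{theorem}\label{thm:main}
Let $\mu_1,\mu_2>0$, $\beta\neq0$ and $v_1\neq v_2$.
\begin{enumerate}
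\item[(i)] There exist $C,T_0>0$ and a solution $u^\infty$ of \eqref{nls} such that for
$t\geq T_0$
\[
C^{-1}e^{-\kappa t}\leq\norm{u^\infty(t)-R(t)}_{L^2}
\leq\norm{u^\infty(t)-R(t)}_{H^1}\leq Ce^{-\kappa t}.
\]
\item[(ii)] If $\beta<\max\{\mu_1,\mu_2\}$, then $u^\infty$ is the only solution such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\norm{u(t)-R(t)}_{H^1}=0.
\end{equation}
\item[(iii)] For every $\beta$, $u^\infty$ is the only solution satisfying \eqref{conv} and
\begin{equation}\label{square}
\int_0^{\infty}d(u(t))^2\,dt<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in \cite[Theorem 1]{DLW} is $\kappa/48$; our proof does not use that
theorem. The assumption $v_1\neq v_2$ is necessary. Indeed, if $v_1=v_2$ and \eqref{conv}
holds, a limit of time translates shows that $R$ solves \eqref{nls}, which is false
because $\beta|R_2|^2R_1\neq0$.
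\end{remark}

\begin{remark}
One would like (ii) for every $\beta$, and we do not prove this. For
$\beta\geq\max\{\mu_1,\mu_2\}$ we only have (iii), which covers in particular the rates
$\mathcal O(t^{-\alpha})$ with $\alpha>1/2$.
\end{remark}

The proof of uniqueness has two steps.
\begin{itemize}
\item Assumption \eqref{conv} prevents the phases and positions of the waves from
drifting. The drifts are quadratic in the remainder, and we find a coercive combination
of them. This gives \eqref{square}.
\item Under \eqref{square}, the endpoint Strichartz estimate controls the quadratic
terms, even though the linearized operators have threshold resonances and may have
eigenvalues. This gives exponential convergence.
\end{itemize}
The second step uses a conjugation of the linearized scalar cubic equation to the free
one. This conjugation is not new, see \cite{Ka,CGNT,Ma22}. Strichartz estimates were used
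to classify multi-solitons in \cite{ChJe}. For existence we solve backward in time, as in
\cite{Me,MM06,IL,DLW}.

\subsection{The stability result}

Near the wave $j$, the other component evolves with the P\"oschl--Teller operator
$H_j=-\partial_{xx}-\beta q_j^2$. If $\beta<0$, it has no eigenvalue and we set
$\lambda_j=0$. If $\beta>0$, define $s_j>0$ by $s_j(s_j+1)=2\beta/\mu_j$. The eigenvalues
of $H_j$ are then simple and equal to $-\lambda_{j,a}$, where
\begin{equation}\label{spec}
\lambda_{j,a}=\om_j(s_j-a)^2,\qquad a\in\mathbb Z,\quad 0\leq a<s_j
\end{equation}
(see \cite{Ti}), and we set $\lambda_j=\lambda_{j,0}$. In both cases $H_j\geq-\lambda_j$,
and $\lambda_j<\om_j$ if and only if $\beta<\mu_j$.

\begin{theorem}\label{thm:stab}
Assume that $v_1>v_2$ and
\begin{equation}\label{stabcond}
\lambda_1+\lambda_2<\om_1+\om_2,\qquad
\max\{\lambda_1-\om_2,\lambda_2-\om_1\}<v_*^2/4.
\end{equation}
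There exist $C,\delta_0,L_0>0$, independent of $x_j$ and $\gamma_j$, with the following
property. If $L=x_1-x_2\geq L_0$ and $u$ is a solution with
$\norm{u(0)-R(0)}_{H^1}\leq\delta\leq\delta_0$, then
\[
\sup_{t\geq0}d(u(t))\leq C(\delta+L^{-1/2}).
\]
\end{theorem}

\begin{remark}
Condition \eqref{stabcond} holds for all frequencies and speeds if $\beta<0$. It holds
for all speeds if $\om_1=\om_2$ and $\beta<\min\{\mu_1,\mu_2\}$. Theorem~\ref{thm:stab}
proves the conjecture of \cite{DLW} in the range \eqref{stabcond}; we leave the other
cases open.
\end{remark}

We follow the energy method of \cite{MMT}. For a cubic nonlinearity, small solitons may
sit on the cut-off between the two waves, and the localized momentum is no longer almost
monotone. We let a maximization problem choose the position of the cut-off, which
forces the density to be low there. This is in the spirit of Graf's cluster-adapted
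convex functions \cite{Gr}.

Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to three propositions, which are
proved in Sections~\ref{sec:unif}, \ref{sec:square} and~\ref{sec:exp}.
Section~\ref{sec:stab} is devoted to Theorem~\ref{thm:stab}. The appendices contain the
proofs of a modulation lemma and of a linear dispersive estimate.

\section{Existence and uniqueness of multi-speed solitary waves}\label{sec:red}

From now on $j\in\{1,2\}$ and $k=3-j$. We write $\dual fg=\Re\int f\bar g$ and
$\norm\cdot_p=\norm\cdot_{L^p}$. The letter $c$ denotes a small positive constant which
may change from line to line. Using the symmetry $x\mapsto-x$, we assume $v_1>v_2$.

\begin{proposition}[Exponential class]\label{prop:exist}
There is a solution $u^\infty$ as in Theorem~\ref{thm:main}(i). Any solution with
$\norm{u(t)-R(t)}_2=\mathcal O(e^{-ct})$ for some $c>0$ is equal to $u^\infty$.
\end{proposition}

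\begin{proposition}[Square integrability]\label{prop:square}
If $\beta<\max\{\mu_1,\mu_2\}$, then \eqref{conv} implies \eqref{square}.
\end{proposition}

\begin{proposition}[Exponential decay]\label{prop:exp}
For every $\beta$, \eqref{conv} and \eqref{square} imply that
$\norm{u(t)-R(t)}_2=\mathcal O(e^{-ct})$ for some $c>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is in Proposition~\ref{prop:exist}. Part (iii) follows from
Propositions~\ref{prop:exp} and~\ref{prop:exist}. Part (ii) follows from (iii) and
Proposition~\ref{prop:square}.
\end{proof}

\section{Uniform estimates}\label{sec:unif}

In this section we prove Proposition~\ref{prop:exist}.

\subsection{Conjugation of the linearized equation}

We drop the index $j$ when there is no ambiguity. Set
\begin{gather*}
\cL f=-f''+\om f-\mu q^2(2f+\bar f),\qquad L_0=-\partial_{xx}+\om,\\
\Xi_1=q,\quad\Xi_2=iq',\quad\Xi_3=xq,\quad\Xi_4=i\partial_\om q.
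\end{gather*}
The operator $\cL$ is symmetric for $\dual\cdot\cdot$, and
\begin{equation}\label{kernel}
\cL(i\Xi_1)=\cL(i\Xi_2)=0,\qquad\cL(i\Xi_3)=-2\Xi_2,\qquad\cL(i\Xi_4)=\Xi_1.
\end{equation}
The matrix $(\dual{i\Xi_l}{\Xi_m})_{l,m}$ is antidiagonal and invertible.

\begin{lemma}[Conjugation]\label{lem:conj}
There are $\R$-linear operators $\cT=\cT_j$ with the following properties.
\begin{enumerate}
\item[(a)] $\cT(i\cL f)=iL_0\cT f$, and $\cT(i\Xi_l)=0$ for $1\leq l\leq4$.
\item[(b)] The commutators of $\cT$ with $i$, $ix$ and $\partial_x$ are bounded on $L^2$, and
\[
|(\cT_jf-f)(x)|\lesssim\int e^{-c|x-y|}\min\{1,e^{(-1)^{j+1}cy}\}|f(y)|\,dy.
\]
\item[(c)] For $p\in\{2,\infty\}$, $\norm f_p\lesssim\norm{\cT f}_p+\sum_l|\dual f{\Xi_l}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we take $\om=\mu=1$, and by reflection $j=1$. Let $\tau=\tanh$ and
$\partial=\partial_x$. Then $\cL f=L_+\Re f+iL_-\Im f$ with $L_+=L_0-6\tau'$ and
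$L_-=L_0-2\tau'$. Define
\[
S=\partial+\tau,\qquad D_-=S^2=\partial^2+2\tau\partial+1,\qquad D_+=D_-+2\tau'.
\]
Using $\tau'=1-\tau^2$, one checks that $S^*S=L_-$, $SS^*=L_0$, $D_+S^*=L_0S$ and
\[
D_-L_+=L_0D_+=-\partial^4-2\tau\partial^3-6\tau'\partial^2+(2\tau+12\tau\tau')\partial
+1-6\tau'+12\tau'^2.
\]
Hence $D_+L_-=L_0D_-$ and $D_+D_-^*=D_-D_+^*=L_0^2$. Put
\[
\mathcal Df=D_+\Re f+iD_-\Im f,\qquad\cT=(\partial-1)^{-2}\mathcal D.
\]
The first identity in (a) follows. We have $D_-q=D_-(xq)=0$, and $D_-L_+=L_0D_+$ gives
$D_+q'=D_+\partial_\om q=0$. As $D_\pm$ have order two, the kernel of $\mathcal D$ is the
real span of the $i\Xi_l$.

The convolution kernel of $(\partial-1)^{-2}$ is $\mathsf k(x)=|x|e^x\mathbf 1_{x<0}$, and
\begin{equation}\label{Tformula}
\cT f=f+2\mathsf k'*\big((1+\tau)f\big)+\mathsf k*\big(\tau'(\bar f-f)\big).
\end{equation}
This gives (b). Finally let $\mathcal Bf=D_-^*\Re f+iD_+^*\Im f$. Since
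$\mathcal D\mathcal B=L_0^2$, the operator $\mathcal B(\partial+1)^{-2}$ is a right inverse
of $\cT$, and it is bounded on every $L^p$. Thus $f-\mathcal B(\partial+1)^{-2}\cT f$ is a
real combination of the $i\Xi_l$. Pairing it with the $\Xi_m$ gives (c).
\end{proof}

Given $\mathcal C^1$ functions $\tg_j,\tv_j,\tx_j$ of time, we set
\[
U_jf=e^{i(\tg_j+\frac12\tv_j(x-\tx_j))}f(x-\tx_j),\qquad\bT_j=U_j\cT_jU_j^{-1}.
\]
A direct computation gives
\begin{equation}\label{frame}
U^{-1}(\partial_t-i\partial_{xx})U=\partial_t+iL_0-i\cM,\qquad
\cM=-m_0-m_1x-im_2\partial_x,
\end{equation}
where
\[
m_0=\partial_t\tg-\om-\tfrac12\tv\,\partial_t\tx+\tfrac14\tv^2,\qquad
m_1=\tfrac12\partial_t\tv,\qquad m_2=\partial_t\tx-\tv.
\]
By Lemma~\ref{lem:conj}(b), $\bT_j$ is bounded on every $L^p$, and it is almost the
identity near the other wave. More precisely, if $\tx_1-\tx_2\gtrsim t$ and
$|\varpi|\lesssim e^{-c|x-\tx_k|}$, then
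\begin{equation}\label{far}
\norm{\varpi(\bT_jf-f)}_p+\norm{\bT_j(\varpi f)-\varpi f}_p\lesssim e^{-ct}\norm f_p.
\end{equation}

\subsection{The linear estimate}

In the rest of this section the parameters are chosen so that $\tv_j=v_j$,
$\tx_j=v_jt+x_j$ and $U_jq_j=R_j$. Then $\cM=0$.

\begin{lemma}\label{lem:lin}
Let $T_0$ be large, $F\in L^1([T_0,T],L^2)$, and let $w\in\mathcal C([T_0,T],L^2)$ solve
\begin{equation}\label{lin}
\partial_tw_j=i\big(\partial_{xx}w_j+\mu_j(2|R_j|^2w_j+R_j^2\bar w_j)
+\beta|R_k|^2w_j\big)+F_j,\qquad j=1,2.
\end{equation}
Then for $t\in[T_0,T]$
\[
\norm{w(t)}_2\lesssim(1+T-t)\norm{w(T)}_2
+\int_t^T(1+s-t)\big(\norm{F(s)}_2+e^{-cs}\norm{w(s)}_2\big)ds.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conj}(a), \eqref{frame} and \eqref{far}, the function $g_j=\bT_jw_j$
solves
\begin{equation}\label{ling}
\partial_tg_j=i(\partial_{xx}+\beta|R_k|^2)g_j+\bT_jF_j+\mathcal O_{L^2}(e^{-ct}\norm w_2).
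\end{equation}
The potential is real, so
$|\partial_t\norm{g_j}_2|\lesssim\norm F_2+e^{-ct}\norm w_2$. Let
$\alpha_l=\dual{U_j^{-1}w_j}{\Xi_l}$. By \eqref{kernel}, the four quantities
$\partial_t\alpha_1$, $\partial_t\alpha_2$, $\partial_t\alpha_3+2\alpha_2$ and
$\partial_t\alpha_4-\alpha_1$ obey the same bound. We integrate and apply
Lemma~\ref{lem:conj}(c).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
\emph{Uniform bounds.} Let $T^n\to+\infty$ and let $u^n$ be the solution with
$u^n(T^n)=R(T^n)$. By conservation of mass and energy, $u^n(t)$ is bounded in $H^1$
uniformly in $n$ and $t$. The difference $w=u^n-R$ solves \eqref{lin} with
\begin{equation}\label{source}
F_j=i\beta|R_k|^2R_j+2i\beta\Re(\bar R_kw_k)R_j+\mathcal O(|w|^2).
\end{equation}
The triangle inequality gives
\begin{equation}\label{inter}
|R_1R_2|\lesssim e^{-\kappa t},\qquad
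|R_k|^2|R_j|\lesssim e^{-\kappa t}e^{-\sqrt{\om_k}|x-\tx_k|},
\end{equation}
and the same bounds hold for the $x$-derivatives. Since
$\norm w_\infty\lesssim\norm w_2^{1/2}$, we have
$\norm F_2\lesssim e^{-\kappa t}+\norm w_2^{3/2}$. Lemma~\ref{lem:lin} and a continuity
argument give $\norm{w(t)}_2\leq Ce^{-\kappa t}$ on $[T_0,T^n]$, with $C$ and $T_0$
independent of $n$. Next, $\partial_xw$ solves \eqref{lin} with a source whose $L^2$ norm
is $\mathcal O(e^{-\kappa t}+e^{-ct}\norm{\partial_xw}_2)$. For $T_0$ large,
Lemma~\ref{lem:lin} gives $\norm{\partial_xw(t)}_2\leq Ce^{-\kappa t}$ on $[T_0,T^n]$.

\emph{Convergence and uniqueness.} Let $u,u'$ be two solutions at $L^\infty$ distance
$\mathcal O(e^{-ct})$ from $R$ on $[T_0,T]$. Then $u-u'$ solves \eqref{lin} with
$\norm F_2\lesssim e^{-ct}\norm{u-u'}_2$. For $T_0$ large, Lemma~\ref{lem:lin} gives
\[
\sup_{[T_0,T]}\norm{u-u'}_2\lesssim T\norm{u(T)-u'(T)}_2.
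\]
Hence $(u^n)$ is a Cauchy sequence in $L^2$, locally uniformly on $[T_0,\infty)$. Its
limit $u^\infty$ is a solution and satisfies the upper bound. Letting $T\to\infty$ in the
same inequality proves the uniqueness statement.

\emph{Lower bound.} By the symmetries of the system we may assume $\om_1\leq\om_2$,
$v_1=v_*$ and $v_2=x_2=0$. For some $C>0$ we have
$q_1(y)=Ce^{\sqrt{\om_1}y}+\mathcal O(e^{\frac32\sqrt{\om_1}y})$ on $\R$. Therefore
\[
|R_2|^2R_1=e^{-izt}\phi+\mathcal O_{L^2}(e^{-\frac32\kappa t}),\qquad
z=\tfrac14v_*^2-\om_1-i\kappa,
\]
where $\phi\in L^2$ is a nonzero multiple of $q_2^2e^{(\sqrt{\om_1}+iv_*/2)x}$. By
\eqref{far} and \eqref{ling}--\eqref{inter}, the function $g=\bT_1(u^\infty_1-R_1)$ solves
\[
i\partial_tg=H_2g-\beta e^{-izt}\phi+\mathcal O_{L^2}(e^{-(\kappa+c)t}).
\]
Since $g(t)\to0$ and $e^{-itH_2}$ is unitary, we get
$g=\beta e^{-izt}(H_2-z)^{-1}\phi+\mathcal O_{L^2}(e^{-(\kappa+c)t})$. Thus
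$\norm{u^\infty-R}_2\gtrsim\norm g_2\gtrsim e^{-\kappa t}$ for large $t$.
\end{proof}

\section{Square integrability of the remainder}\label{sec:square}

In this section we prove Proposition~\ref{prop:square}. The first two subsections are
also used in Sections~\ref{sec:exp} and~\ref{sec:stab}.

\subsection{Modulation}

Let $u$ be a solution with $\norm{u_j}_2=\norm{q_j}_2$. We decompose it as
\begin{equation}\label{decomp}
u_j=\tR_j+\eps_j,\quad\tR_j=U_jq_j,\quad\eps_j=U_jf_j,\qquad
\dual{f_j}{\Xi_l}=0\ \text{ for }l=2,3,4.
\end{equation}
These are the orthogonality conditions of \cite{We,MN}. We write
\[
\eta(t)=\norm{\eps(t)}_{H^1},\qquad n(t)=\norm{\eps(t)}_2.
\]
By \eqref{frame}, each $f=f_j$ solves
\begin{equation}\label{feq}
\partial_tf=-i\cL f+i\cM(q+f)+iU^{-1}\big(A_j+\mu_j|\eps_j|^2\eps_j+\beta|u_k|^2u_j\big),
\end{equation}
where $A_j=\mu_j(2\tR_j|\eps_j|^2+\overline{\tR_j}\eps_j^2)$.

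\begin{lemma}[Modulation]\label{lem:mod}
Suppose that $u_j(t)$ is at small $H^1$ distance $\delta$ from
$e^{i(\gamma+\frac12v_j(x-y))}q_j(x-y)$. Then there is a unique triple
$(\tg_j,\tv_j,\tx_j)$ near $(\gamma,v_j,y)$ for which \eqref{decomp} holds. It differs
from $(\gamma,v_j,y)$ by $\mathcal O(\delta)$, it is of class $\mathcal C^1$ in $t$, and
$\norm{\eps_j}_{H^1}\lesssim\delta$. Moreover, there are $\epsilon_0,T_0>0$ such that, as
long as
\begin{equation}\label{small}
t\geq T_0,\qquad\eta+\sum_j\big(|\tv_j-v_j|+t^{-1}|\tx_j-v_jt|\big)\leq\epsilon_0,
\end{equation}
we have, for both waves,
\begin{equation}\label{mod}
|\dual fq|+|m_0|+|m_1|+|m_2|\lesssim n^2+e^{-ct}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:mod}.

\subsection{Conservation laws and coercivity}

For real $v$ let $D_v=\partial_x-\frac i2v$, and set
\[
\rho=|u|^2,\quad p_v=\Im(\bar u\cdot D_vu),\quad
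G=\mu_1|u_1|^4+\mu_2|u_2|^4+2\beta|u_1|^2|u_2|^2.
\]
For constants $v$ and $v'$ we have
\begin{gather}
(\partial_t+v\partial_x)\rho=-2\partial_xp_v,\qquad
(\partial_t+v\partial_x)p_v=-\partial_x\big(2|D_vu|^2-\tfrac12G-\tfrac12\rho_{xx}\big),
\label{laws}\\
|D_{v'}u|^2=|D_vu|^2+(v-v')p_v+\tfrac14(v-v')^2\rho.\label{boost}
\end{gather}
The masses $\norm{u_j}_2^2$, the momentum $P=\int p_0$ and the energy
$E=\int(|\partial_xu|^2-\frac12G)$ are conserved. We write
\[
M_j=\int q_j^2,\qquad E_j=\int\big(q_j'^2-\tfrac{\mu_j}2q_j^4\big),
\]
and recall that $\int q_j'^2=\frac{\mu_j}4\int q_j^4$. The condition $\dual{f_j}{iq_j'}=0$
gives
\begin{equation}\label{nomom}
\Im\int\overline{(q_j+f_j)}\,(q_j+f_j)'=\mathcal O(\eta^2).
\end{equation}

Fix an even function $\zeta\in\mathcal C_c^\infty((-2,2),[0,1])$ with $\zeta=1$ on
$[-1,1]$. Let $\chi=\zeta^2$ and $\chi_j=\chi((x-y_j)/\sqrt t)$, where
$|y_j-\tx_j|\leq\frac12\sqrt t$. Set
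\[
I_j=\int\chi_j(|\eps|^2+|\partial_x\eps|^2).
\]
Below, $o(1)$ denotes a quantity which tends to $0$ with
$\eta+\sum_j|\tv_j-v_j|+t^{-1}$.

\begin{lemma}[Coercivity]\label{lem:coer}
Let $\lambda_j'>\lambda_j$. Under \eqref{small},
\begin{multline*}
\int\chi_j\big(|D_{v_j}u|^2-\tfrac12G+\om_j|u_j|^2+\lambda_j'|u_k|^2\big)\\
\geq E_j+\om_jM_j+cI_j+c(\tv_j-v_j)^2-o(1)\eta^2-Ce^{-c\sqrt t}.
\end{multline*}
\end{lemma}

\begin{proof}
Up to errors $\mathcal O(e^{-c\sqrt t})$, we may replace $u_k$ by $\eps_k$, and $\chi_j$ by
$1$ in the terms containing $q_j$. We pass from $D_{v_j}u_j$ to $D_{\tv_j}u_j$ using
\eqref{boost} and \eqref{nomom}. The terms linear in $f_j$ vanish by the equation of
$q_j$. Let $h$ and $h_*$ be the translates by $-\tx_j$ of $\sqrt{\chi_j}\,e^{-i\tg_j-\frac
i2\tv_j(x-\tx_j)}\eps_j$ and $\sqrt{\chi_j}\,e^{-\frac i2v_jx}\eps_k$. The left-hand side
equals
\[
E_j+\om_jM_j+\tfrac14(\tv_j-v_j)^2\int\chi_j|u_j|^2+\dual{\cL h}h
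+\dual{(H_j+\lambda_j')h_*}{h_*}
\]
up to $o(1)\eta^2+\mathcal O(e^{-c\sqrt t})$. The last term is at least
$c\norm{h_*}_{H^1}^2$. Weinstein's inequality \cite{We} states that
\[
\dual{\cL h}h\geq c\norm h_{H^1}^2-C\sum_{l\in\{1,3,4\}}\dual h{\Xi_l}^2.
\]
By \eqref{decomp} and \eqref{mod}, the sum is $\mathcal O(\eta^4+e^{-c\sqrt t})$.
\end{proof}

\subsection{Control of the modulation parameters}

Until the end of Section~\ref{sec:exp}, $u$ satisfies \eqref{conv}. Its conserved
quantities are then
\begin{equation}\label{values}
\norm{u_j}_2^2=M_j,\qquad P=\sum_j\tfrac12v_jM_j,\qquad
E=\sum_j\big(E_j+\tfrac14v_j^2M_j\big).
\end{equation}
Lemma~\ref{lem:mod} applies for large $t$ and gives $\eta\lesssim d(u)\to0$. Setting
\[
\vartheta_j=\tg_j-\tfrac12v_j\tx_j-(\om_j-\tfrac14v_j^2)t,\qquad\ell=\eta^2+e^{-ct},
\]
we have
\begin{equation}\label{limits}
\tv_j\to v_j,\qquad\tx_j-v_jt\to x_j,\qquad\vartheta_j\to\gamma_j.
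\end{equation}

\begin{lemma}\label{lem:param}
We have $|\tv_j-v_j|+|\partial_t\tx_j-v_j|+|\partial_t\vartheta_j|\lesssim\ell$ and
$\partial_t\vartheta_j=m_0+\mathcal O(\ell^2)$.
\end{lemma}

\begin{proof}
Expand $P$ and $E$ using \eqref{nomom} and $\dual fq=\mathcal O(\ell)$, and compare with
\eqref{values}. This gives
\[
\sum_jM_j(\tv_j-v_j)=\mathcal O(\ell),\qquad
\sum_jM_j(\tv_j+v_j)(\tv_j-v_j)=\mathcal O(\ell).
\]
Since $v_1\neq v_2$, we get $\tv_j-v_j=\mathcal O(\ell)$. The other estimates follow from
\eqref{mod} and the identity
$m_0=\partial_t\vartheta-\frac12(\tv-v)(\partial_t\tx-v)+\frac14(\tv-v)^2$.
\end{proof}

\subsection{Time averages of the localized quantities}

We take $y_j=v_jt$ in the definition of $\chi_j$. For two functions of time, we write
$A\preceq B$ if
\[
A\leq B+\partial_tJ+o(1)\eta^2+\mathcal O(e^{-c\sqrt t})
\]
for some $\mathcal C^1$ function $J$ with $|J|\lesssim1+\sqrt t\,\eta^2$. We write
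$A\simeq B$ if $A\preceq B$ and $B\preceq A$. The next lemma is where the convergence of
the phases and of the positions is used.

\begin{lemma}\label{lem:aver}
We have $\int\chi_jp_{v_j}\simeq0$ and $\int\chi_j(|D_{v_j}u|^2-\frac12G)\simeq E_j$.
\end{lemma}

\begin{proof}
Let
\[
\psi(t,x)=\chi(t^{-3/4}x)\int_0^x\chi(t^{-1/2}x')\,dx',\qquad\psi_j=\psi(t,x-v_jt).
\]
Then $|\psi|\lesssim\min\{|x|,\sqrt t\}$. Since $\tx_j-v_jt$ is bounded, both
$\int\psi_j\rho$ and $\int\psi_jp_{v_j}$ are $\mathcal O(1+\sqrt t\,\eta^2)$. The functions
$\partial_t\psi$, $\partial_x^3\psi$ and $\partial_x\psi-\chi(x/\sqrt t)$ are
$\mathcal O(t^{-1/4})$. They are supported in $\sqrt t\leq|x|\leq2t^{3/4}$, which
corresponds to a region where both waves are $\mathcal O(e^{-c\sqrt t})$. Testing
\eqref{laws} against $\psi_j$, we obtain
\begin{equation}\label{virial}
\int\chi_jp_{v_j}\simeq0,\qquad\int\chi_j\big(2|D_{v_j}u|^2-\tfrac12G\big)\simeq0.
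\end{equation}
Now pair \eqref{feq} with $iq$. Since $\cL q=-2\mu q^3$ and $\dual{\cM q}q=-m_0M_j$, we get
\begin{multline*}
\partial_t\dual f{iq}+m_0M_j=2\mu\int q^3\Re f+\mu\int q^2(2|f|^2+\Re f^2)\\
+\beta\int|\tR_j|^2|\eps_k|^2+\mathcal O(\eta^3+e^{-ct}).
\end{multline*}
The right-hand side equals
$\frac12\int\chi_jG-\frac\mu2\int q^4+\mathcal O(\eta^3+e^{-c\sqrt t})$. As $\vartheta_j$ is
bounded, Lemma~\ref{lem:param} gives $m_0\simeq0$. Hence $\int\chi_jG\simeq\mu\int q^4$.
By \eqref{virial}, $\int\chi_j|D_{v_j}u|^2\simeq\frac\mu4\int q^4=\int q'^2$, and the lemma
follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
After relabeling and reflecting, we may assume $\beta<\mu_1$. Choose
$\lambda_1'\in(\lambda_1,\om_1)$ and $\lambda_2'>\lambda_2$. Define
\[
N_j=\int(1-\chi_j)|u_j|^2,\quad Y_j=\int\chi_j|u_k|^2,\quad
K=\int(1-\chi_1-\chi_2)|D_{v_2}u|^2.
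\]
Note that $Y_2\leq N_1$ and $\int\chi_j|u_j|^2=M_j-N_j$. Lemmas~\ref{lem:coer}
and~\ref{lem:aver} give
\begin{equation}\label{Ij}
cI_j+\om_jN_j-\lambda_j'Y_j\preceq0,\qquad j=1,2.
\end{equation}
By \eqref{values}, the energy in the frame of the second wave is
\[
\int\big(|D_{v_2}u|^2-\tfrac12G\big)=E_1+E_2+\tfrac14v_*^2M_1.
\]
Split this integral using $\chi_1$, $\chi_2$ and $1-\chi_1-\chi_2$. Apply \eqref{boost} to
the first piece and Lemma~\ref{lem:aver} to the first two. In the third piece, the
contribution of $G$ is $\mathcal O(\eta^4+e^{-c\sqrt t})$. Since
$\int\chi_1\rho=M_1-N_1+Y_1$, we find
\begin{equation}\label{K}
4v_*^{-2}K+Y_1-N_1\simeq0.
\end{equation}
Adding $\lambda_1'$ times \eqref{K} to \eqref{Ij} for $j=1$ gives
\[
cI_1+(\om_1-\lambda_1')N_1+4\lambda_1'v_*^{-2}K\preceq0.
\]
We add a small multiple of \eqref{Ij} for $j=2$ and use $Y_2\leq N_1$. The result is
$I_1+I_2+N_1+N_2+K\preceq0$, and therefore $\eta^2\preceq0$.

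Let $\mathcal I(T)=\int_{T_0}^T\eta^2$ with $T_0$ large. We have shown that
\[
\mathcal I(T)\leq C_1+C_1\sqrt T\,\mathcal I'(T)
\]
for some $C_1$ and all $T\geq T_0$. If $\mathcal I$ exceeded $C_1$ at some time, then
$\mathcal I-C_1$ would grow at least like $e^{2\sqrt T/C_1}$. This is impossible because
$\eta$ is bounded. Hence $\eta\in L^2(T_0,\infty)$. Since $d(u)\lesssim\eta+\ell$ by
Lemma~\ref{lem:param}, we obtain \eqref{square}.
\end{proof}

\section{Exponential decay of the remainder}\label{sec:exp}

In this section we prove Proposition~\ref{prop:exp}, so $\beta$ is arbitrary. By
\eqref{square}, $\ell$ is integrable, and
\[
\epsilon(T)=\norm n_{L^2(T,\infty)}+\norm\ell_{L^1(T,\infty)}\to0\quad\text{as }T\to\infty.
\]
All time norms below are taken on $(T,\infty)$, with $T$ large.

\subsection{Decomposition of the remainder}

Set $g_j=\bT_j\eps_j$. By Lemma~\ref{lem:conj}(c) and $\dual{f_j}{q_j}=-\frac12\norm{f_j}_2^2$,
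the norm $\norm g_2$ is comparable to $n$. We apply $\cT_j$ to \eqref{feq}. The term
$\cT(i\cM q)$ vanishes, and $\norm{[\cT,i\cM]f}_2\lesssim\ell n$. Using \eqref{far}, we
obtain
\begin{equation}\label{geq}
\partial_tg_j=i(\partial_{xx}+\beta|\tR_k|^2)g_j+\bT_j(iA_j+i\beta|\eps_k|^2\tR_j)
+iW_k\eps_j+\mathcal O_{L^2}(\ell n+e^{-ct}),
\end{equation}
where $W_k=2\beta\Re(\overline{\tR_k}\eps_k)$ is real. Each component now sees only one
potential.

Let $\phi_{k,a}$ be real normalized eigenfunctions of $H_k$. They decay exponentially,
as do their derivatives. With $\Gamma_kh=e^{i(\frac12v_kx-\frac14v_k^2t)}h(x-\tx_k)$, write
\[
g_j=\gb_j+\gc_j,\qquad\gb_j=\sum_az_{j,a}\Gamma_k\phi_{k,a},\qquad
z_{j,a}=\int(\Gamma_k^{-1}g_j)\phi_{k,a}.
\]
If $\beta<0$, then $\gb_j=0$. Define
\[
X(T)=\sum_j\big(\norm{g_j}_{L^\infty L^2}+\norm{\gc_j}_{L^4L^\infty}\big),\qquad
Z(t)=\sum_j\norm{\eps_j-\gb_j}_\infty.
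\]
The quantity $X(T)$ is finite, because $\norm{\gc_j}_\infty\lesssim\eta\in L^2\cap L^\infty$.

The function $\gb_j$ is concentrated near $\tx_k$. By \eqref{far}, we have
$\bT_j(\eps_j-\gb_j)=\gc_j+\mathcal O_{L^\infty}(e^{-ct})$. Lemma~\ref{lem:conj}(c) then
gives $Z\lesssim\sum_j\norm{\gc_j}_\infty+n^2+e^{-ct}$. Hence
\begin{equation}\label{Z}
\norm Z_{L^4}\lesssim X(T)+e^{-cT},\qquad\norm{\tR_j\eps_j}_2\lesssim Z+e^{-ct}.
\end{equation}

\subsection{The bound states}

We project \eqref{geq} onto $\Gamma_k\phi_{k,a}$. The terms under $\bT_j$ are concentrated
near $\tx_j$, so they contribute $\mathcal O(e^{-ct})$. The motion of $\tx_k$ contributes
$\mathcal O(\ell n)$ by Lemma~\ref{lem:param}. Thus
\[
\partial_tz_{j,a}=i\lambda_{k,a}z_{j,a}+i\int W_k\eps_j\overline{\Gamma_k\phi_{k,a}}
+\mathcal O(\ell n+e^{-ct}).
\]
In particular
\begin{equation}\label{zdot}
|\partial_tz_{j,a}-i\lambda_{k,a}z_{j,a}|\lesssim\ell.
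\end{equation}
Since $W_k$ is real, $\dual{iW_k\gb_j}{\gb_j}=0$. By \eqref{Z}, it follows that
\[
\big|\partial_t\norm{\gb_j}_2^2\big|
\lesssim|\dual{iW_k(\eps_j-\gb_j)}{\gb_j}|+\ell n^2+e^{-ct}
\lesssim nZ^2+\ell n^2+e^{-ct}.
\]
We integrate from infinity and use $\norm{nZ^2}_{L^1}\leq\norm n_{L^2}\norm Z_{L^4}^2$. This
gives
\begin{equation}\label{bound}
\norm{\gb_j}_{L^\infty L^2}^2\lesssim\epsilon(T)X(T)^2+e^{-cT}.
\end{equation}

\subsection{The dispersive part}

We use the following linear estimate, proved in Appendix~\ref{app:disp}. It allows $H_k$
to have a resonance at zero.

\begin{lemma}\label{lem:disp}
Let $\partial_t\tx_k-v_k\in L^1$. Let $g\in\mathcal C([T,\infty),H^1)$ tend to $0$ in $L^2$
as $t\to\infty$ and solve
\[
\partial_tg=i\big(\partial_{xx}+\beta q_k^2(x-\tx_k)\big)g+F_1+F_2+F_3.
\]
Assume that $F_3$ is a finite sum of terms
$e^{i(\frac12v_jx-\frac14v_j^2t+\Omega t)}\Psi(t,x-v_jt)$, with $\Omega\in\R\setminus\{0\}$ and
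\[
|\Psi|+|\partial_x\Psi|\leq\alpha(t)e^{-c|x|},\qquad
|\partial_t\Psi|\leq\alpha_*(t)e^{-c|x|}.
\]
Let $\gc$ be defined from $g$ as above. Then, with a constant independent of $T$,
\begin{multline*}
\norm{\gc}_{L^\infty L^2}+\norm{\gc}_{L^4L^\infty}\lesssim\norm{F_1}_{L^1L^2}
+\norm{F_2}_{L^{4/3}L^1}+\norm\alpha_{L^2}+\norm{\alpha_*}_{L^1}\\
+\norm{(\partial_t\tx_k-v_k)(\norm g_2+\alpha)}_{L^1}.
\end{multline*}
\end{lemma}

We apply it to \eqref{geq}. We take for $F_1$ the last term of \eqref{geq}, and
\[
F_3=\bT_j(i\beta|\gb_k|^2\tR_j),\qquad
F_2=\bT_j\big(iA_j+i\beta(|\eps_k|^2-|\gb_k|^2)\tR_j\big)+iW_k\eps_j.
\]
By \eqref{Z}, $\norm{F_2}_1\lesssim nZ+e^{-ct}$. Since
$\norm{nZ}_{L^{4/3}}\leq\norm n_{L^2}\norm Z_{L^4}$, we get
\[
\norm{F_1}_{L^1L^2}+\norm{F_2}_{L^{4/3}L^1}\lesssim\epsilon(T)X(T)+e^{-cT}.
\]
To treat $F_3$, let $\Phi_{ab}=\cT_j(i\beta\phi_{j,a}\phi_{j,b}q_j)$. By \eqref{Tformula},
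$\Phi_{ab}$ and its derivative decay exponentially. As $\Phi_{ab}=\Phi_{ba}$, we have
\[
F_3=\sum_{a,b}\Re(z_{k,a}\bar z_{k,b})U_j\Phi_{ab}
=\sum_{a,b}z_{k,a}\bar z_{k,b}U_j\Phi_{ab}.
\]
Each term has the form required in Lemma~\ref{lem:disp}, with
$\Omega=\om_j+\lambda_{j,a}-\lambda_{j,b}$ and
\[
\Psi(t,x)=e^{i\vartheta_j}e^{-i(\lambda_{j,a}-\lambda_{j,b})t}z_{k,a}\bar z_{k,b}\,
\big(e^{\frac i2(\tv_j-v_j)\,\cdot}\,\Phi_{ab}\big)(x+v_jt-\tx_j).
\]
By \eqref{mod}, \eqref{zdot} and Lemma~\ref{lem:param}, we can take $\alpha=Cn^2$ and
$\alpha_*=C\ell n$.

It remains to check that $\Omega\neq0$. This is clear for $a=b$. For $a<b<s_j$,
formula \eqref{spec} gives
\[
\lambda_{j,a}-\lambda_{j,b}=\om_j(b-a)(2s_j-a-b)>\om_j,
\]
so $\Omega\neq0$ also for $a\neq b$. Lemma~\ref{lem:disp} now yields
\begin{equation}\label{cont}
\norm{\gc_j}_{L^\infty L^2}+\norm{\gc_j}_{L^4L^\infty}\lesssim\epsilon(T)X(T)+e^{-cT}.
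\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By \eqref{bound} and \eqref{cont}, $X(T)\lesssim\epsilon(T)^{1/2}X(T)+e^{-cT}$. As $X(T)$
is finite, we get $n(T)\lesssim X(T)\lesssim e^{-cT}$ for large $T$. By \eqref{mod}, the
functions $m_0,m_1,m_2$ decay exponentially. Integrating from infinity, we see
successively that the three limits in \eqref{limits} are reached exponentially fast.
Hence $\norm{u-R}_2\leq n+\norm{\tR-R}_2\lesssim e^{-ct}$.
\end{proof}

\section{Stability of multi-speed solitary waves}\label{sec:stab}

In this section we prove Theorem~\ref{thm:stab}.

\subsection{Reductions}

Condition \eqref{stabcond} means that the intervals $(\lambda_1-\om_2,\om_1-\lambda_2)$ and
$(-v_*^2/4,v_*^2/4)$ meet. The second one is the range of $(v_2^2-v_1^2)/4$ over the
Galilean frames in which $v_2<0<v_1$. We can therefore choose a frame in which
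\begin{equation}\label{goodframe}
v_2<0<v_1,\qquad\lambda_j':=\om_k+\tfrac14(v_k^2-v_j^2)>\lambda_j\quad\text{for }j=1,2.
\end{equation}
Changing $\om_j$ by $\mathcal O(\delta)$, we may assume $\norm{u_j}_2=\norm{q_j}_2$. This
preserves \eqref{goodframe}, and the constants below are locally uniform in $\om_j$. After
translations, the initial time is $t_0=L/v_*$ and the waves start from $v_jt_0$. By
density and continuity of the flow, we may assume that $xu(t_0)\in L^2$. No constant will
depend on this norm.

By Lemma~\ref{lem:mod}, the decomposition \eqref{decomp} exists and satisfies
\eqref{small} on a maximal interval starting at $t_0$. We work on this interval, with
$\epsilon_0$ small.

\subsection{Almost-monotonicity of the localized momentum}

Let $\phi$ be a smooth function with $\phi(s)=\max\{s,0\}$ for $|s|\geq1$ and
$\phi''=\varsigma^2$, where $\varsigma\in\mathcal C_c^\infty(-1,1)$. For $\sigma\in\R$ we
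write $s=(x-\sigma t)/\sqrt t$.

\begin{lemma}\label{lem:mono}
There is a function $\sigma(t)=\mathcal O(\eta^2+e^{-ct})$ such that
$\Pi(t)=\int\phi'(s)p_0\,dx$, with $\sigma=\sigma(t)$, satisfies
\[
\Pi(t)\geq\Pi(t_0)-C\big(\eta(t)^4+\eta(t_0)^4+t_0^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_*=\frac12\min\{v_1,-v_2\}$ and
\[
\Phi(t,\sigma)=\sqrt t\int\phi(s)\rho\,dx+t\big(\sigma M_1-\tfrac12\sigma^2\big),\qquad
\mathcal G(t)=\max_{|\sigma|\leq\sigma_*}\Phi(t,\sigma).
\]
Let $\sigma(t)$ be any maximizer. For $|\sigma|\leq\sigma_*$ we have
\begin{gather*}
\partial_\sigma\Phi=t\Big(M_1-\int\phi'\rho-\sigma\Big),\\
M_1-\int\phi'\rho=\int(1-\phi')|u_1|^2-\int\phi'|u_2|^2=\mathcal O(\eta^2+e^{-ct}).
\end{gather*}
So the maximizer is interior, and $\sigma(t)=M_1-\int\phi'\rho=\mathcal O(\eta^2+e^{-ct})$.

We claim that there is little mass near $x=\sigma(t)t$. Comparing $\Phi$ at $\sigma(t)$
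and at $\sigma(t)\pm4/\sqrt t$ gives
\[
\sqrt t\int\big(\phi(s+4)+\phi(s-4)-2\phi(s)\big)\rho\,dx\leq16.
\]
The bracket is nonnegative, and it is at least $1$ for $|s|\leq1$. Hence
\begin{equation}\label{lowmass}
\nu:=\int_{|s|\leq1}\rho\,dx\leq16\,t^{-1/2}.
\end{equation}

For fixed $\sigma$, the laws \eqref{laws} give
\begin{align*}
\partial_t\Phi&=2\int\phi'p_\sigma+\frac1{2\sqrt t}\int(\phi-s\phi')\rho
+\sigma M_1-\tfrac12\sigma^2,\\
\partial_t^2\Phi&=\frac1{\sqrt t}\int\varsigma^2\big(4|D_{\sigma+s/(2\sqrt t)}u|^2-G\big)
-t^{-3/2}\int\big(\tfrac14(\phi-s\phi')+\phi''''\big)\rho.
\end{align*}
We evaluate these at $\sigma=\sigma(t)$. Since $\phi-s\phi'$ and $\phi''''$ are supported
in $[-1,1]$, we first get
\begin{equation}\label{dtPhi}
\partial_t\Phi(t,\sigma(t))=2\Pi(t)+\tfrac12\sigma(t)^2+\mathcal O(t^{-1}).
\end{equation}
Next let $\mathcal K=\int\varsigma^2|D_{\sigma+s/(2\sqrt t)}u|^2$. For every real $v$ we have
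$|\partial_x|u||\leq|D_vu|$ pointwise. Therefore
\[
\int\varsigma^2G\lesssim\nu\norm{\varsigma|u|}_\infty^2
\lesssim\nu^{3/2}\mathcal K^{1/2}+\nu^2t^{-1/2}.
\]
By Young's inequality and \eqref{lowmass}, $(\partial_t^2\Phi)(t,\sigma(t))\geq-Ct^{-2}$.

The continuous function $\mathcal G$ lies above $\Phi(\cdot,\sigma(t))$ and touches it at
$t$. So the lower symmetric second derivative of $\mathcal G-C\log t$ is nonnegative
everywhere, and this function is convex. The same touching property compares one-sided
derivatives, and we obtain for $t>t_0$
\[
\partial_t\Phi(t,\sigma(t))\geq\mathcal G_-'(t)\geq\mathcal G_+'(t_0)-C/t_0
\geq\partial_t\Phi(t_0,\sigma(t_0))-C/t_0.
\]
With \eqref{dtPhi}, this proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $V=v_2+v_*\phi'(s)$ with $\sigma=\sigma(t)$, and define
\begin{align*}
\mathcal S(t)&=E+\sum_j\big(\om_j+\tfrac14v_j^2\big)M_j-v_2P-v_*\Pi(t)\\
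&=\int\Big(|D_Vu|^2-\tfrac12G+\sum_j\big(\om_j+\tfrac14(v_j^2-V^2)\big)|u_j|^2\Big).
\end{align*}
Set $\mathcal S_0=\sum_j(E_j+\om_jM_j)$. At time $t_0$, the unperturbed pair of waves is a
critical point of the last integral, with value $\mathcal S_0$, up to errors
$\mathcal O(e^{-ct_0})$. Hence $\mathcal S(t_0)\leq\mathcal S_0+C(\delta^2+e^{-ct_0})$, and
Lemma~\ref{lem:mono} gives
\[
\mathcal S(t)\leq\mathcal S_0+C\big(\delta^2+t_0^{-1}+\eta(t)^4\big).
\]
For a lower bound, take $y_j=\tx_j$ in $\chi_j$. On the support of $\chi_j$ we have
$V=v_j$, and the integrand is the one in Lemma~\ref{lem:coer}, with $\lambda_j'$ given by
\eqref{goodframe}. Everywhere, the coefficient of $|u_j|^2$ is at least
$\min\{\om_j,\lambda_k'\}>0$. So the integrand is also coercive on the support of
$1-\chi_1-\chi_2$, where $G$ contributes $\mathcal O(\eta^4+e^{-c\sqrt t})$. This gives
\[
\mathcal S(t)\geq\mathcal S_0+c\eta^2+c\sum_j(\tv_j-v_j)^2-Ce^{-c\sqrt t}.
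\]
Therefore $\eta+\sum_j|\tv_j-v_j|\lesssim\delta+t_0^{-1/2}$. By \eqref{mod},
$|\partial_t\tx_j-v_j|$ satisfies the same bound, and so does $t^{-1}|\tx_j-v_jt|$. For
$\delta_0$ small and $L_0$ large, this strictly improves \eqref{small}. The maximal
interval is thus $[t_0,\infty)$, and the theorem follows.
\end{proof}

\appendix

\section{Proof of the modulation lemma}\label{app:mod}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
At $f=0$, the derivatives of $f=U^{-1}u_j-q$ with respect to $\tg$, $\tv$ and $\tx$ are
$-i\Xi_1$, $-\frac12i\Xi_3$ and $-i\Xi_2+\frac12\tv\,i\Xi_1$. Their pairings with
$\Xi_4,\Xi_2,\Xi_3$ form an invertible matrix. The implicit function theorem gives the
parameters and their bounds, uniformly in $\gamma$ and $y$ by invariance. They are
$\mathcal C^1$ because $u\in\mathcal C^1(\R,H^{-1})$ and the $\Xi_l$ are Schwartz functions.

The equality of the masses gives $\dual fq=-\frac12\norm f_2^2$. Now pair \eqref{feq} with
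$\Xi_l$ for $l=2,3,4$. The left-hand side vanishes. By \eqref{kernel}, the term
$\dual{-i\cL f}{\Xi_l}=\dual f{\cL(i\Xi_l)}$ is $\mathcal O(n^2)$. The nonlinear terms are
$\mathcal O(n^2+e^{-ct})$, and $|\dual{i\cM f}{\Xi_l}|\lesssim n(|m_0|+|m_1|+|m_2|)$. Since
$i\cM q=-m_0i\Xi_1-m_1i\Xi_3-m_2i\Xi_2$, we obtain \eqref{mod}.
\end{proof}

\section{Proof of the dispersive estimate}\label{app:disp}

We recall some scattering theory for $H=H_k$, whose potential is real, even and
exponentially decaying (see \cite{DT}). The Jost solution at $+\infty$ is
$e^{i\xi x}m(x,\xi)$, where
\[
m(x,\xi)=1+\int_0^\infty B(x,z)e^{2i\xi z}dz,\qquad
|B|+|\partial_xB|\lesssim e^{-c(x+z)}\ \text{ for }x,z\geq0.
\]
The transmission coefficient is bounded, and the reflection coefficient is
$\mathcal O((1+|\xi|)^{-1})$. Thus, on each half-line $\pm x\geq0$, the distorted plane
waves have the form
\begin{equation}\label{plane}
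e(x,\xi)=\sum_{\sigma=\pm1}c_{\pm,\sigma}(\xi)e^{i\sigma\xi x}m(|x|,\pm\sigma\xi),
\end{equation}
where $c_{\pm,\sigma}(\xi)$ and $\xi c_{\pm,-1}(\xi)$ are bounded. The transform
$\mathcal Fh(\xi)=\int\overline{e(x,\xi)}h\,dx$ satisfies $\mathcal FH=\xi^2\mathcal F$. If
$P_{\rm c}$ is the projection on the continuous spectrum, then
\[
\norm{\mathcal Fh}_2^2=2\pi\norm{P_{\rm c}h}_2^2,\qquad
P_{\rm c}h=\frac1{2\pi}\int e(x,\xi)\mathcal Fh(\xi)\,d\xi.
\]
By Plancherel's theorem,
\begin{equation}\label{HS}
\norm{m(x,\cdot)-1}_2+\norm{\partial_xm(x,\cdot)}_2\lesssim e^{-cx}\qquad(x\geq0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:disp}]
By Galilean invariance and reflection, we assume $v_k=0$ and $v:=v_j>0$. Then
$y=\tx_k$ is bounded. Let $h(t,x)=g(t,x+y(t))$, and translate the sources in the same way,
so that
\[
\partial_th=-iHh+y'\partial_xh+F_1+F_2+F_3.
\]

\emph{Step 1: the profile.} By \eqref{plane} and \eqref{HS}, the kernel
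$(\partial_x-i\xi)e(x,\xi)$ is the sum of a Hilbert--Schmidt kernel and of the two kernels
$-2i\xi c_{\pm,-1}(\xi)e^{-i\xi x}\mathbf 1_{\pm x>0}$. Hence
$\mathcal E=\mathcal F\partial_x-i\xi\mathcal F$ is bounded on $L^2$. The profile
$\varphi=e^{i(\xi^2t-\xi y)}\mathcal Fh$ tends to $0$ at infinity, and
\begin{equation}\label{profile}
\partial_t\varphi=e^{i(\xi^2t-\xi y)}\big(y'\mathcal Eh+\mathcal F(F_1+F_2+F_3)\big).
\end{equation}
We have $P_{\rm c}h(t)=\Sigma(t)\varphi(t)$, where
$\Sigma(t)\psi=\frac1{2\pi}\int e(x,\xi)e^{-i(\xi^2t-\xi y(t))}\psi(\xi)\,d\xi$.

\emph{Step 2: the homogeneous estimate.} Use \eqref{plane} and
$\sup_{x\geq0}\norm{B(x,\cdot)}_1<\infty$. They show that $\norm{\Sigma(t)\psi}_\infty$ is
controlled by the sup norms of four free Schr\"odinger waves, with Fourier data
$c_{\pm,\sigma}\psi$. The translation by $y(t)$ does not affect these norms. The free
Strichartz estimate \cite{Ca} gives
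\begin{equation}\label{strich}
\norm{\Sigma(t)\psi}_{L^4L^\infty}\lesssim\norm\psi_2.
\end{equation}

\emph{Step 3: increments of the profile.} We integrate \eqref{profile} over a bounded
interval $I$ and estimate the result in $L^2_\xi$. The terms $y'\mathcal Eh$ and $F_1$
contribute at most $C\int_I(|y'|\norm g_2+\norm{F_1}_2)$. By the dual of \eqref{strich},
$F_2$ contributes at most $C\norm{F_2}_{L^{4/3}(I,L^1)}$.

Each term of $F_3$ is concentrated near $x=vt$. By \eqref{plane} and \eqref{HS}, we may
replace $e(x,\xi)$ by $\sum_\sigma c_{+,\sigma}e^{i\sigma\xi x}$ on the whole line, at the
cost of $C\int_Ie^{-ct}\alpha$. In the variable $\xi'=\sigma\xi-v/2$, the remaining
integral is a bounded function of $\xi'$ times
\begin{equation}\label{osc}
\int_\R e^{-i\xi'x}\int_Ie^{i(\xi'^2+\Omega)t}\Psi_\sigma(t,x)\,dt\,dx,
\end{equation}
where $\Psi_\sigma(t,x)=e^{\frac i2(1-\sigma)vy}\Psi(t,x+(1-\sigma)y)$. For a scalar function
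$b$ we claim that
\[
\norm*{\int_Ie^{i(\xi'^2+\Omega)t}b(t)\,dt}_{L^2_{\xi'}}
\lesssim\norm b_{L^2(I)}+\norm{b'}_{L^1(I)}.
\]
For $\xi'^2\geq|\Omega|/2$, this follows from Plancherel's theorem in the variable
$\xi'^2$. For $\xi'^2\leq|\Omega|/2$, we use the Cauchy--Schwarz inequality if $|I|\leq1$.
If $|I|\geq1$, we integrate by parts and use
$\sup_I|b|\leq\norm b_{L^2(I)}+\norm{b'}_{L^1(I)}$. This proves the claim. By Minkowski's
inequality in $x$, the $L^2$ norm of \eqref{osc} is at most
$C\norm\alpha_{L^2(I)}+C\norm{\alpha_*+|y'|\alpha}_{L^1(I)}$.

\emph{Step 4: conclusion.} Let $\mathcal R$ be the right-hand side in the lemma. All the
time exponents in Step 3 are at most $2$. Hence, for every increasing sequence $(t_i)$,
\[
\sum_i\norm{\varphi(t_{i+1})-\varphi(t_i)}_2^2\lesssim\mathcal R^2.
\]
In particular $\sup_t\norm{\varphi(t)}_2\lesssim\mathcal R$, which is the $L^\infty L^2$
bound. For the other bound we use an argument of Koch and Tataru \cite{KT}. We may assume
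$\mathcal R=1$. Starting a new step whenever $\varphi$ has moved by $2^{-N}$, we obtain a
step function $\varphi_N$ with $\mathcal O(4^N)$ steps and
$\sup_t\norm{\varphi-\varphi_N}_2\leq2^{-N}$. By \eqref{strich},
$\norm{\Sigma\varphi_0}_{L^4L^\infty}\lesssim1$ and
\[
\norm{\Sigma(\varphi_{N+1}-\varphi_N)}_{L^4L^\infty}\lesssim(4^N2^{-4N})^{1/4}=2^{-N/2}.
\]
Summing over $N$ completes the proof.
\end{proof}

\end{document}
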